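\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Necessary and sufficient conditions for the symmetric It\^o formula\\ for covariance singular Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the validity of the formula $f(X_t)=f(0)+\int_0^t f'(X)\,d^\circ X$ for the symmetric integral via regularization. Let $X$ be a continuous Gaussian process in the singular class of Kruk and Russo, with a variance of bounded variation. The formula holds for all $f\in C^3$ if and only if the variation of order six of $X$ vanishes in mean. If $X$ has stationary increments and a concave non-decreasing variance, we determine all the absolutely continuous functions $f$ for which the integral exists, and the formula holds for each of them. We do the same for fractional Brownian motion with any Hurst index $H\in\,]0,1[$, where the condition is that the third differences of $f$ of step $h$ be $o(h^{1/(2H)})$ in $L^2_{loc}$. The link with the Skorohod integral follows under the same optimal condition on $X$.
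\end{abstract}

\section{Introduction}

When a process $X$ is too irregular to have a quadratic variation, It\^o's integral is not available. A natural substitute is the symmetric integral of Russo and Vallois \cite{RV}, which is expected to obey the first order rule
\begin{equation}\label{ito}
f(X_t)=f(0)+\int_0^t f'(X_s)\,d^\circ X_s .
\end{equation}
Whether it does depends both on $X$ and on $f$. This paper gives necessary and sufficient conditions for a real Gaussian process $X$ starting from zero.

Our starting point is the work of Kruk and Russo \cite{KR}. They describe singular covariances by a sign condition, Assumption (D), which says essentially that disjoint increments are negatively correlated. In Theorem 13.5 and Corollaries 13.6 and 13.7 of \cite{KR}, they relate the symmetric and Skorohod integrals and deduce \eqref{ito} for $f\in C_b^\infty$. Besides (D) and the bounded variation of the variance, they need several technical hypotheses. One of these excludes fractional Brownian motion with $H\le\frac14$.

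Other results go in two directions.
\begin{itemize}
\item \emph{Smooth functions.} For fractional Brownian motion the threshold is $H=\frac16$, see \cite{GNRV,CN}. Formula \eqref{ito} is proved for bifractional Brownian motion with $HK>\frac16$ in \cite{RT}, and a version for Riemann sums is in \cite{NO}. The closest work is by Russo and Viens \cite{RVi}. For stationary increments with increasing concave variance $Q$, they show that the cubic variation vanishes in mean square if and only if $Q(t)=o(t^{1/3})$. They also prove \eqref{ito} for $f\in C^6$ in a non-stationary class, defined by non-explosion and coercivity conditions instead of (D). The calculus of \cite{KR} is connected to rough paths in \cite{OR}. Rougher covariances are treated in \cite{Liu}, with Riemann sums compensated by higher order terms.
\item \emph{Irregular functions.} For Brownian motion $f'\in L^2_{loc}$ suffices \cite{FPS}. For $\frac16<H<\frac12$, Matsuda and Perkowski \cite{MP} prove the convergence of Stratonovich sums when $f'$ is H\"older of order larger than $\frac1{2H}-1$. For $\frac14<H<\frac12$, Ohashi, Russo and Viens \cite{ORV} treat the regularized integral under that condition, and extend it to moduli of continuity slightly beyond the H\"older scale. Both papers allow several dimensions. Their conditions on $f$ are sufficient ones.
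\end{itemize}

We prove the following.
\begin{itemize}
\item Suppose (D) and that the variance has bounded variation. Then \eqref{ito} holds for all $f\in C^3$ if and only if
\[
\lim_{\eps\to0}\frac1\eps\int_0^T E(X_{s+\eps}-X_s)^6\,ds=0 ,
\]
and this is also equivalent to the existence of $\int_0^TX^2d^\circ X$; see Theorem \ref{T1}. No stationarity, non-degeneracy or H\"older continuity is assumed. Under the hypotheses of \cite{KR}, the formula holds for all $f\in C^2$.
\item Suppose that $X$ has stationary increments with any concave non-decreasing variance $Q$, or is any fractional Brownian motion. Let $f$ be locally absolutely continuous. Then $\int_0^Tf'(X)d^\circ X$ exists if and only if
\[
\int_J\big|\Delta^3_{\sqrt{Q(\eps)}}\,f(x)\big|^2dx=o(\eps)\quad\text{for every compact interval }J ,
\]
and \eqref{ito} then holds; see Theorem \ref{T2}. To our knowledge this is new even for Brownian motion, where the class obtained is strictly larger than $W^{1,2}_{loc}$.
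\item The conversion formula between symmetric and Skorohod integrals holds exactly under the first of these conditions; see Corollary \ref{CS}.
\end{itemize}
All our integrands are functions of $X_s$; we do not treat the general integrands of Theorem 13.5 of \cite{KR}. Without stationary increments we characterize the admissible processes, but not the individual functions $f$.

The sufficient conditions come from writing a process satisfying (D) as the white noise mass of the intervals that cover a given time. Representations of this kind go back to Chentsov, see \cite{Tak}. Ordering the intervals by either endpoint gives two filtrations, and with them a forward-backward martingale decomposition in the manner of Lyons and Zheng \cite{LZ}. For the necessary condition on $f$ we resample many small independent perturbations of $X$, which we select by the barrier method of Batson, Spielman and Srivastava \cite{BSS}.

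The paper is organized as follows. Sections \ref{s2}, \ref{s3} and \ref{s4} contain preliminaries, the assumptions and examples. Section \ref{s5} introduces the white noise. Sections \ref{s6} and \ref{s7} prove the two characterizations, and Section \ref{s8} gives the link with the Skorohod integral.

\section{Preliminaries}\label{s2}

Throughout, $(X_t)_{t\in[0,T]}$ is a centered Gaussian process with continuous paths and $X_0=0$. We set $X_t=0$ for $t\le0$ and $X_t=X_T$ for $t\ge T$. We denote by $R$ its covariance and we put
\[
\gamma(t)=R(t,t),\qquad \sigma(s,t)=\|X_t-X_s\|_{L^2(\Omega)},\qquad \cV_p(\eps)=\frac1\eps\int_\R\sigma(s,s+\eps)^p\,ds .
\]
We write $\Delta_hf=f(\cdot+h)-f$, and $P_r$ for the convolution with the law $N(0,r)$. The letters $c,C$ and the sign $\lesssim$ refer to positive constants which do not depend on the small parameters. A \emph{quadratic} function is a polynomial of degree at most two.

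\begin{df}
Let
\[
I_\eps(g,t)=\frac1{2\eps}\int_0^tg(X_s)(X_{s+\eps}-X_{s-\eps})\,ds .
\]
The \textbf{symmetric integral} $\int_0^tg(X)d^\circ X$ is the limit in probability of $I_\eps(g,t)$ as $\eps\to0$, when it exists.
\end{df}

The error of the trapezoidal rule is the antisymmetric function
\[
\Phi_f(x,y)=\tfrac12\big(f'(x)+f'(y)\big)(y-x)-f(y)+f(x).
\]
For $f\in C^2$ we have
\begin{equation}\label{phi}
\Phi_f(x,y)=\int_x^y\Big(z-\frac{x+y}2\Big)f''(z)\,dz .
\end{equation}
For $f\in C^1$, a change of variable in the backward half of $I_\eps$ shows that, almost surely,
\begin{equation}\label{red}
\sup_{t\le T}\Big|I_\eps(f',t)-f(X_t)+f(0)-\frac1\eps\int_0^t\Phi_f(X_s,X_{s+\eps})\,ds\Big|\longrightarrow0 .
\end{equation}
So \eqref{ito} always holds for quadratic $f$. If $f$ is continuous and not quadratic, then
\begin{equation}\label{sat}
\liminf_{h\to0}h^{-3}\|\Delta_h^3f\|_{L^2(J)}>0\quad\text{for every large enough interval }J,
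\end{equation}
because $h^{-3}\Delta_h^3f\to f'''$ in the sense of distributions.

We use two classical facts, see \cite{Jan}. First, in a finite sum of Wiener chaoses, convergence in probability implies convergence in $L^2$. Second, let the Cameron--Martin norm $\|p\|_{CM}$ of a function $p$ on $[0,T]$ be the least $C$ such that $|\sum c_ip(t_i)|\le C\|\sum c_iX_{t_i}\|_2$ for all finite sums. If it is finite, the laws of $X+p$ and $X$ are equivalent.

\section{Basic assumptions}\label{s3}

The first assumption is Assumption (D) of \cite{KR}, written without derivatives.

\medskip
\noindent\textbf{Assumption (D)}
\begin{description}
\item[i)] $E[(X_b-X_a)(X_d-X_c)]\le0$ whenever $a\le b\le c\le d$.
\item[ii)] $t\mapsto R(t,T)$ is non-decreasing.
\end{description}
\textbf{Assumption (BV)} The function $\gamma$ has bounded variation.

\medskip
\noindent\textbf{Assumption (S)} $X$ is not zero and has stationary increments on $[0,T]$. Its variance $Q=\gamma$ satisfies one of the following.
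\begin{description}
\item[(S1)] $Q$ is concave and non-decreasing. We then set $\beta=\frac12$.
\item[(S2)] $Q(t)=t^{2H}$ with $\frac12<H<1$. We then set $\beta=H$.
\end{description}
Under (S) we write $\sigma(t)=\sqrt{Q(t)}$, and we have
\begin{equation}\label{low}
\sigma(r)\ge(r/t)^\beta\sigma(t)>0,\qquad 0<r\le t\le T .
\end{equation}
Clearly (S1) implies (D) and (BV).

\begin{rem}\label{lnd}
Under (S2), extend $X$ to a fractional Brownian motion on $\R$. Given its increments on $]-\infty,t]$ and on $[t+r,\infty[$, the variable $X_{t+r}-X_t$ has conditional variance $cr^{2H}$, by scaling. The constant is positive. Indeed, the spectral density is a multiple of $|\lambda|^{-1-2H}$, so a smooth function equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$ belongs to the Cameron--Martin space.
\end{rem}

\section{Examples}\label{s4}

\begin{enumerate}
\item Fractional Brownian motion $B^H$ satisfies (S) for every $H\in\,]0,1[$, and (D) for $H\le\frac12$.
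\item Bifractional Brownian motion with $HK\le\frac12$ satisfies (D) and (BV), see Section 4.3 of \cite{KR}. Here $\sigma(s,t)$ is comparable to $|t-s|^{HK}$, so $\cV_6(\eps)\to0$ if and only if $HK>\frac16$.
\item Assumptions (D) and (BV) are stable under independent sums and under continuous time changes. Let $X_t=B^H_{\phi(t)}$, where $H\le\frac12$ and $\phi$ is continuous, non-decreasing and non-constant, with $\phi(0)=0$. Then $\cV_6(\eps)\to0$ if and only if $H>\frac16$, however irregular $\phi$ may be.
\item Assumption (S1) allows logarithmic scales, as well as variances which oscillate between different powers of $t$.
\end{enumerate}

\section{A white noise on the set of intervals}\label{s5}

We consider the intervals $\omega=[u,v[$ with $u\in\{-\infty\}\cup\,]0,T]$, $v\in\,]0,T]\cup\{+\infty\}$ and $u<v$. Let $A_t=\{\omega:t\in\omega\}$.

\begin{lem}\label{rep}
Let $R$ be continuous and symmetric on $[0,T]^2$, with non-positive planar increments on $]a,b]\times\,]c,d]$ for $b\le c$. Suppose that $R(\cdot,T)$ is non-decreasing, that $R(0,\cdot)$ is non-increasing and that $R(0,T)\ge0$. Then there is a $\sigma$-finite measure $\mu$ on the intervals such that $\mu(A_s\cap A_t)=R(s,t)$ for $s,t\in[0,T]$. The intervals with a given finite endpoint form a $\mu$-null set.
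\end{lem}
\pf: On $\{0<u<v\le T\}$ let $\mu=-\partial^2R/\partial u\partial v$. On $\{v=\infty\}$ take $R(du,T)$, on $\{u=-\infty\}$ take $-R(0,dv)$, and give the mass $R(0,T)$ to the whole line. For $s<t$, the masses which these four parts give to $\{u\le s,\ v>t\}$ add up to $R(s,t)$. The case $s=t$ and the last claim follow by continuity. \qed

\medskip
If $W$ is a Gaussian white noise with intensity $\mu$, then $W(A_t)$ has covariance $R$. Under (D) we may therefore take $X_t=W(A_t)$ for all $t\in\R$. For $s\le t$ we put
\[
U(s,t)=\mu(A_s\setminus A_t),\qquad V(s,t)=\mu(A_t\setminus A_s),
\]
so that
\begin{equation}\label{UV}
U(s,t)+V(s,t)=\sigma(s,t)^2,\qquad V(s,t)-U(s,t)=\gamma(t)-\gamma(s).
\end{equation}
The function $U(s,t)$ is non-decreasing in $t$, and $V(s,t)$ is non-increasing in $s$.

\begin{prop}\label{max}
Let $s_1\le t_1\le s_2\le t_2\le\cdots$. Let $F_i\in L^2$ depend only on the noise of the intervals which meet $[s_i,t_i]$. Let $\mathcal C_i$ be the $\sigma$-field generated by the noise of the intervals which contain $[s_i,t_i]$. Then
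\[
E\max_n\Big|\sum_{i\le n}\big(F_i-E[F_i|\mathcal C_i]\big)\Big|^2\le13\sum_iE|F_i|^2 .
\]
\end{prop}
\pf: Let $\mathcal F_t$ and $\mathcal G_t$ be generated by the noise on $\{u\le t\}$ and on $\{v>t\}$, respectively. Conditioning on the noise of one set and then on that of another amounts to conditioning on their intersection. Put $F_i'=E[F_i|\mathcal F_{s_i}]$.

The variables $F_i-F_i'$ are $\mathcal F_{t_i}$-measurable and centered given $\mathcal F_{s_i}$, so they are martingale differences. The variable $F_i'$ is $\mathcal G_{s_i}$-measurable and $E[F_i'|\mathcal G_{t_i}]=E[F_i|\mathcal C_i]$. Hence the $F_i'-E[F_i|\mathcal C_i]$ are backward martingale differences. Doob's inequality bounds the $L^2$-norms of the two maximal partial sums by $2$ and $3$ times the norms of the full sums. For each $i$ the two differences are orthogonal projections of $F_i$ on orthogonal subspaces, and Cauchy--Schwarz concludes. \qed

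\section{It\^o formula for smooth functions}\label{s6}

\begin{thm}\label{T1}
Suppose Assumptions (D) and (BV). The following are equivalent.
\begin{description}
\item[a)] $\cV_6(\eps)\to0$ as $\eps\to0$.
\item[b)] For every $f\in C^3(\R)$, $I_\eps(f',t)\to f(X_t)-f(0)$ uniformly in $t\in[0,T]$, in probability.
\item[c)] $\int_0^TX^2d^\circ X$ exists.
\end{description}
Moreover, the convergence in b) holds for $f\in C^2$ in each of the following cases: $\cV_4$ is bounded; or, for some $\alpha\in\,]0,1]$, $f''$ is locally $\alpha$-H\"older and $\cV_{4+2\alpha}(\eps)\to0$.
\end{thm}

Corollary 13.7 of \cite{KR} assumes (D), (BV) and, among other things,
\begin{equation}\label{KRh}
\int_{\{0<u<v\le T\}}\sigma(u,v)^2\,d\mu<\infty .
\end{equation}

\begin{cor}\label{CKR}
Under (D), (BV) and \eqref{KRh}, formula \eqref{ito} holds for every $f\in C^2(\R)$.
\end{cor}
\pf: Let $\Gamma$ be the variation of $\gamma$ on $[s,t]$. If $u\le s<v\le t$, then $\sigma(u,v)^2\ge V(s,v)\ge U(s,v)-\Gamma$. The continuous function $U(s,\cdot)$ is the distribution function of $v$ on $A_s$. Integrating, we get
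\[
\int_{\{s<v\le t\}}\sigma(u,v)^2d\mu\ge\tfrac12U(s,t)^2-\Gamma U(s,t).
\]
Hence $\sigma(s,t)^4\lesssim\int_{\{s<v\le t\}}\sigma(u,v)^2d\mu+\Gamma^2$. Taking $t=s+\eps$ and integrating in $s$ shows that $\cV_4$ is bounded. \qed

\subsection{Sufficient conditions}

\pf\ (of Theorem \ref{T1}, first part): We prove the last assertion, which contains a) $\Rightarrow$ b). By localization we may suppose that $f$ has compact support. Let $\varpi$ be the modulus of continuity of $f''$. Write $\Phi_s=\Phi_f(X_s,X_{s+\eps})$, and $\sigma,U,V$ for the values at $(s,s+\eps)$. By \eqref{phi} and the inequality $\varpi(\lambda r)\le(1+\lambda)\varpi(r)$,
\[
E\Phi_s^2\lesssim\sigma^4\varpi(\sigma)^2 .
\]
Let $b_s$ be the conditional expectation of $\Phi_s$ given the noise on $A_s\cap A_{s+\eps}$, and let $Z=W(A_s\cap A_{s+\eps})$. The variables $X_s-Z$ and $X_{s+\eps}-Z$ are independent, with variances $U$ and $V$. Gaussian integration by parts gives
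\[
b_s=\Psi(V)-\Psi(U),\qquad \Psi(r)=\frac r2P_rf''(Z)-P_rf(Z).
\]
Now $\Psi'(r)=\frac r4(P_rf'')''(Z)=\frac14\int(y^2-1)f''(Z+\sqrt r\,y)\,N(0,1)(dy)$, so $|\Psi'(r)|\lesssim\varpi(\sqrt r)$. By \eqref{UV}, $|b_s|\lesssim\varpi(\sigma)|\gamma(s+\eps)-\gamma(s)|$.

The integral $\frac1\eps\int_0^t(\Phi_s-b_s)ds$ is the average over $r\in[0,\eps[$ of the sums of $\Phi_{r+i\eps}-b_{r+i\eps}$ over the $i\ge0$ with $r+i\eps\le t$. Proposition \ref{max} and Jensen's inequality give
\[
\Big\|\sup_{t\le T}\Big|\frac1\eps\int_0^t\Phi_s\,ds\Big|\Big\|_2\lesssim\Big(\frac1\eps\int_0^T\sigma^4\varpi(\sigma)^2ds\Big)^{1/2}+\varpi\big(\sup_s\sigma(s,s+\eps)\big)\,\|\gamma\|_{var}.
\]
The right-hand side tends to zero in both cases, and \eqref{red} concludes. \qed

\subsection{The necessary condition}

\pf\ (of Theorem \ref{T1}, second part): Since b) $\Rightarrow$ c) is obvious, it remains to prove c) $\Rightarrow$ a).

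\step{Step 1: the third chaos.} By \eqref{phi} and \eqref{red}, $\frac1\eps\int_\R(X_{s+\eps}-X_s)^3ds$ converges in probability, hence in $L^2$. So the kernel of its third chaos,
\[
K_\eps(\omega_1,\omega_2,\omega_3)=\frac1\eps\int_\R\prod_{i=1}^3\big(1_{\omega_i}(r+\eps)-1_{\omega_i}(r)\big)\,dr ,
\]
converges in $L^2(\mu^{\otimes3})$. If $\omega_1$ and $\omega_2$ have no common finite endpoint, $K_\eps$ vanishes for small $\eps$. Hence $\|K_\eps\|\to0$.

Suppose that $\omega_1,\omega_2\subset\,]-\infty,t[$ and $\omega_3\subset[s,\infty[$. If neither $r$ nor $r+\eps$ lies in $[s,t[$, the product above is the indicator of $\{r\in\omega_1\cap\omega_2,\ r+\eps\in\omega_3\}$. Therefore
\begin{equation}\label{Klow}
\eps K_\eps(\omega_1,\omega_2,\omega_3)\ge|\omega_1\cap\omega_2\cap(\omega_3-\eps)|-4(t-s)_+ .
\end{equation}
We now fix $\eps$ and put $\ell=16\eps$ and $\varkappa=\sup\{\|K_{\eps'}\|^2:\eps'\le204\ell\}$. Note that $\varkappa\to0$ as $\eps\to0$.

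\step{Step 2: short intervals.} Let $S(r)=\mu\{\omega\ni r:|\omega|\le\ell\}$. We construct a set $\mathcal N\subset\R$ which fills at most half of any interval of length $100\ell$ and satisfies
\begin{equation}\label{short}
\int_{\R\setminus\mathcal N}S(r)^3dr\lesssim\ell\varkappa .
\end{equation}
For $j\ge2$ let $\ell_j=2^{-j}\ell$ and $L_j=100j^2$. Consider the group of the intervals with $|\omega|\in\,]2\ell_j,4\ell_j]$ and $u\in\,](k-1)\ell_j,k\ell_j]$, and let $a_{j,k}$ be its mass. These intervals contain $[k\ell_j,(k+1)\ell_j[$ and are contained in $B_{j,k}=[(k-1)\ell_j,(k+4)\ell_j[$. Let $5\le m\le L_j$. By \eqref{Klow}, $K_{m\ell_j}\ge1/m$ when $\omega_1,\omega_2$ are in group $k$ and $\omega_3$ is in group $k+m$. Since $m\ell_j\le200\ell$, it follows that
\[
\sum_k\min(a_{j,k},a_{j,k+m})^3\le\sum_ka_{j,k}^2a_{j,k+m}\le m^2\varkappa .
\]
Call $k$ a \emph{peak} of level $j$ if $a_{j,k}>a_{j,k+m}$ whenever $5\le|m|\le L_j$. The sum of $a_{j,k}^3$ over the $k$ which are not peaks is then at most $2L_j^3\varkappa$.

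Let $\mathcal N$ be the union of the $B_{j,k}$ over all the peaks of all levels. Among $L_j$ consecutive integers there are at most five peaks of level $j$. So, if $|J|=100\ell$,
\[
|\mathcal N\cap J|\le\sum_{j\ge2}25\Big(\frac{|J|}{L_j}+2\ell_j\Big)\le\frac{|J|}2 .
\]
Outside $\mathcal N$ we have $S\le\sum_j\sum_ka_{j,k}1_{B_{j,k}}$, where $k$ runs over the non-peaks. Level $j$ has $L^3$-norm $\lesssim L_j(\ell_j\varkappa)^{1/3}$. Summing over $j$ gives \eqref{short}.

\step{Step 3: long intervals.} Let $s\in\R$, $t=s+\eps$ and $J_s=[s-102\ell,s+102\ell]$. Let $\Gamma(s)$ be the variation of $\gamma$ on $J_s$. By Step 2 we can choose $s'\in[s-100\ell,s]$ and $t'\in[t,t+100\ell]$ such that
\[
S(s')^3+S(t')^3\lesssim\frac1\ell\int_{J_s\setminus\mathcal N}S^3dr .
\]
By \eqref{UV} and the monotonicity of $U$ and $V$,
\[
\sigma(s,t)^2\le2\min\big(U(s',t),V(s,t')\big)+3\Gamma(s).
\]
Consider the cells $I_k=[k\ell/2,(k+1)\ell/2[$ contained in $J_s$, and let
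\[
p=\max_k\mu\{\omega\supset I_k:v\le t\},\qquad q=\max_k\mu\{\omega\supset I_k:u>s\}.
\]
An interval of length larger than $\ell$ which contains a point also contains the cell of that point or one of its two neighbours. Hence $U(s',t)\le S(s')+3p$ and $V(s,t')\le S(t')+3q$.

Suppose $p,q>0$, and let them be attained at $I_k$ and $I_{k+m}$. Then $I_k$ ends no later than $t$ and $I_{k+m}$ starts after $s$, so $1\le m\le408$. Take $\omega_1,\omega_2$ in the set defining $p$ and $\omega_3$ in the set defining $q$. By \eqref{Klow}, $K_{m\ell/2}\ge1/(2m)$ on such triples, and the right endpoint $v_1$ of $\omega_1$ lies in $J_s$. Since $\min(p,q)^3\le p^2q$, we obtain in all cases
\[
\sigma(s,s+\eps)^6\lesssim\frac1\ell\int_{J_s\setminus\mathcal N}S^3dr+\sum_{m=1}^{408}\int K_{m\ell/2}^2\,1_{\{v_1\in J_s\}}\,d\mu^{\otimes3}+\Gamma(s)^3 .
\]
Integration in $s$ gives $\cV_6(\eps)\lesssim\varkappa+\|\gamma\|_{var}\sup_s\Gamma(s)^2$. This tends to zero because $\gamma$ is continuous. \qed

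\section{It\^o formula for processes with stationary increments}\label{s7}

In this section we suppose Assumption (S). The function $f$ is locally absolutely continuous, and $g=f'\in L^1_{loc}$. Since $\int_0^Tds/\sigma(s)<\infty$ by \eqref{low}, $I_\eps(g,t)$ is well defined.

\begin{thm}\label{T2}
The following are equivalent.
\begin{description}
\item[a)] For every compact interval $J$, $\|\Delta^3_{\sigma(\eps)}f\|_{L^2(J)}=o(\sqrt\eps)$ as $\eps\to0$.
\item[b)] For every $t\in[0,T]$, $\int_0^tf'(X)d^\circ X$ exists and \eqref{ito} holds.
\item[c)] $\int_0^Tf'(X)d^\circ X$ exists.
\end{description}
\end{thm}

\begin{cor}\label{CfBm}
Let $0<H<1$. The integral $\int_0^Tf'(B^H)d^\circ B^H$ exists if and only if
\[
\|\Delta_h^3f\|_{L^2(J)}=o\big(h^{1/(2H)}\big)\quad\text{for every compact interval }J .
\]
In that case it equals $f(B^H_T)-f(0)$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item By \eqref{sat}, unless $Q(t)=o(t^{1/3})$, the integral exists only for quadratic $f$. This applies to $B^H$ with $H\le\frac16$.
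\item For $H>\frac16$ the condition defines the local little Besov space $b^{1/(2H)}_{2,\infty}$, which contains the Sobolev space $W^{1/(2H),2}_{loc}$. The derivative $f'$ need not be continuous. For instance, $\|\Delta_h^3|\cdot|\,\|_2=ch^{3/2}$, so $\int_0^T\operatorname{sgn}(B^H)d^\circ B^H$ exists if and only if $H>\frac13$.
\item Let $f'$ be smooth outside $0$ and equal to $|x\log|x||^{-1/2}$ near $0$. Then $f'\notin L^2_{loc}$, but $\|\Delta^3_hf\|^2_{L^2(J)}\lesssim h^2/|\log h|$. So \eqref{ito} holds for Brownian motion, although the It\^o integral of $f'$ is not defined.
\end{enumerate}
\end{rem}

Both directions use the following observation.

\begin{lem}\label{const}
For $a\in\,]0,T]$ there is a centered variable $N_a$, jointly Gaussian with $X$ and of variance at least $cQ(a)$, which is independent of $(X_t-N_a)_{t\in[a,T]}$.
\end{lem}
\pf: Under (S1) take $N_a=W(A_a\cap A_T)$, whose variance is $R(a,T)\ge Q(a)/2$. Under (S2), subtract from $X_a$ its conditional expectation given the increments on $[a,T]$, and use Remark \ref{lnd}. \qed

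\subsection{The sufficient condition}

For $\xi\in\R$ let $e_\xi(x)=e^{i\xi x}$ and $F_k=\frac1\eps\int_{k\eps}^{(k+1)\eps}\Phi_{e_\xi}(X_s,X_{s+\eps})ds$. We define
\[
w(\lambda)=\min(1,\lambda)^6\ \text{ under (S1)},\qquad w(\lambda)=\min(\lambda^{6-1/H},\lambda^{2-1/H})\ \text{ under (S2)}.
\]

\begin{lem}\label{mult}
If $0\le p<q$ are integers and $(q+1)\eps\le T$, then $E|\sum_{k=p}^{q-1}F_k|^2\lesssim(q-p)\,w(\sigma(\eps)|\xi|)$.
\end{lem}
\pf: Put $\lambda=\sigma(\eps)|\xi|$. By \eqref{phi}, $E|F_k|^2\lesssim\lambda^6$. For a centered Gaussian vector $(N,N_1,N_2)$ we have
\[
|E[e^{iN}N_1N_2]|=\big|EN_1N_2-E[NN_1]E[NN_2]\big|\,e^{-EN^2/2}\lesssim\|N_1\|_2\|N_2\|_2\,e^{-EN^2/4}.
\]
Expanding the square and using \eqref{low}, we get for $\lambda\ge1$
\[
E|F_k|^2\lesssim1+\lambda^2\int_0^1e^{-\lambda^2r^{2\beta}/4}dr\lesssim\lambda^{2-1/\beta}.
\]

Suppose (S1). The modulus of the sum depends only on the increments of $X$. So we may replace $X$ by the stationary process $Y$ with covariance $\frac12(Q(T)-Q(|t-s|))$, to which Lemma \ref{rep} applies. On the window $[k\eps,(k+2)\eps]$, $Y$ is the sum of two terms. One is the noise of the intervals containing the window, which is constant in time. The other is an independent stationary Gaussian process, whose law is invariant under the time reversal of the window. This reversal changes the sign of $F_k$, because $\Phi$ is antisymmetric. Hence $E[F_k|\mathcal C_k]=0$. We conclude by Proposition \ref{max}, applied separately to even and odd $k$.

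Suppose (S2), and let $l\ge k+3$. Then $F_l\overline{F_k}$ is the product of $e^{i\xi(X_{l\eps}-X_{(k+2)\eps})}$ and of a function of the increments before $(k+2)\eps$ and after $l\eps$. By Remark \ref{lnd},
\[
|E F_l\overline{F_k}|\le e^{-c\lambda^2(l-k-2)^{2H}}E|F_0|^2 .
\]
The sum over $l$ is $\lesssim(1+\lambda^{-1/H})E|F_0|^2\lesssim w(\lambda)$. \qed

\medskip
\pf\ (of Theorem \ref{T2}, a) $\Rightarrow$ b)): We may suppose that $f$ is not quadratic. Then $\sigma(\eps)^3=o(\sqrt\eps)$ by \eqref{sat}.

\step{Step 1: localization.} Let $\omega_3(f,h)_J$ be the third $L^2$ modulus of smoothness of $f$ on $J$. Since $\sigma$ is continuous and non-decreasing, a) gives $\omega_3(f,\sigma(\eps))_J=o(\sqrt\eps)$. We recall that $\omega_3(f,h)_J$ is equivalent to $\inf_\phi(\|f-\phi\|_{L^2(J)}+h^3\|\phi'''\|_{L^2(J)})$, see Chapter 6, Theorem 2.4 of \cite{DL}. Hence, for a smooth cutoff $\chi$ supported inside $J$,
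\[
\omega_3(\chi f,h)_\R\lesssim\omega_3(f,h)_J+h^3 .
\]
As the paths of $X$ are bounded, we may thus suppose that $f$ has compact support. Averaging $\|\Delta_h^3f\|_2^2$ over $h\in[0,\sigma(\eps)]$ gives $\int|\hat f|^2\min(1,\sigma(\eps)|\xi|)^6d\xi=o(\eps)$. We claim that
\begin{equation}\label{four}
\int|\hat f(\xi)|^2w(\sigma(\eps)|\xi|)\,d\xi=o(\eps).
\end{equation}
Only (S2) needs an argument. In that case $\int|\hat f|^2\min(1,h|\xi|)^6d\xi=h^{1/H}\rho(h)$, with $\rho$ bounded and $\rho(0+)=0$. Splitting dyadically, the left-hand side of \eqref{four} is $\lesssim\eps\sum_{j\in\mathbb Z}w(2^j)2^{-j/H}\rho(2^{-j}\eps^H)$. The series $\sum w(2^j)2^{-j/H}$ converges, and \eqref{four} follows by dominated convergence.

\step{Step 2: the endpoints.} Let $t>0$ and $n=\lfloor t/\eps\rfloor-1$. The quantity
\[
I_\eps(g,t)-\frac1\eps\int_\eps^{n\eps}\Phi_f(X_s,X_{s+\eps})ds-\frac1\eps\int_{n\eps}^{(n+1)\eps}f(X_s)ds+\frac1\eps\int_\eps^{2\eps}f(X_s)ds
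\]
is bounded in absolute value by
\[
\frac1\eps\int_{[0,2\eps]\cup[t-2\eps,t]}|g(X_s)|\big(|X_{s+\eps}-X_s|+|X_s-X_{s-\eps}|\big)ds .
\]
Conditioning on $X_s$ shows that the integrand has expectation $\lesssim\|g\|_1\sigma(\eps)/\sigma(s)$. By \eqref{low}, the whole expression has expectation $\lesssim\|g\|_1$. This expectation tends to zero when $g$ is bounded, hence for all $g\in L^1$ by density.

\step{Step 3: the main term.} Split $[\eps,n\eps]$ into the blocks $[p\eps,q\eps]$ with $p=2^j$ and $q=\min(2p,n)$. We use Lemma \ref{const}, then Plancherel's theorem in $x$, then Lemma \ref{mult} and \eqref{four}:
\begin{align*}
E\Big|\frac1\eps\int_{p\eps}^{q\eps}\Phi_f(X_s,X_{s+\eps})ds\Big|^2
&\lesssim\frac1{\sigma(p\eps)}\int_\R E\Big|\frac1\eps\int_{p\eps}^{q\eps}\Phi_f(x+X_s,x+X_{s+\eps})ds\Big|^2dx\\
&\lesssim\frac p{\sigma(p\eps)}\int|\hat f|^2w(\sigma(\eps)|\xi|)\,d\xi\ \le\ (p\eps)^{1-\beta}\,o(1).
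\end{align*}
The $o(1)$ is uniform in $j$, and the sum of $(2^j\eps)^{(1-\beta)/2}$ over the blocks is bounded. So the main term tends to zero in $L^2$. \qed

\subsection{Independent local perturbations}

For the converse, the small parameter will be a spatial scale $h$. Let $\tau(h)=\inf\{t:\sigma(t)\ge h\}$. By \eqref{low}, $\tau(h)/h$ is non-decreasing. We first attach to $h$ a time scale at which $Q$ is not too flat. We denote by $Q'$ the left derivative.

\begin{lem}\label{scale}
For every small $h$ there are $\theta\in\,]0,1]$ and $0<\eps\le\theta^3\tau(h)$ such that
\begin{equation}\label{Qsc}
ch^2\min(1,r/\theta^2)^{2\beta}\le Q(\eps r)\le h^2,\qquad0\le r\le1 .
\end{equation}
Under (S1) we have moreover $\eps Q'(8\eps)\ge c\theta h^2$.
\end{lem}
\pf: Under (S2) take $\theta=1$ and $\eps=\tau(h)$. Suppose (S1) and write $\tau=\tau(h)$. The function $e(t)=tQ'(t)/Q(t)$ takes values in $[0,1]$ and is upper semicontinuous. Also $\int_s^te(r)\frac{dr}r=\log\frac{Q(t)}{Q(s)}$, which diverges as $s\to0$. So there is a largest $t_1\le\tau$ with $e(t_1)\ge(t_1/\tau)^{1/3}$. Let $t_2$ maximize $e(t)\sqrt t$ on $]0,t_1]$, and put $\theta=e(t_2)$ and $\eps=t_2/8$. Then $\theta\ge e(t_1)$, so $t_2\le\theta^3\tau$. Moreover
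\[
\log\frac{h^2}{Q(\theta^2t_2)}\le\int_{\theta^2t_2}^{t_1}\theta\sqrt{\frac{t_2}t}\,\frac{dt}t+\int_{t_1}^\tau\Big(\frac t\tau\Big)^{1/3}\frac{dt}t\le5 .
\]
Concavity and monotonicity give \eqref{Qsc}. Finally $\eps Q'(8\eps)=\theta Q(t_2)/8\ge c\theta h^2$. \qed

\medskip
From now on $\eps$ and $\theta$ are these functions of $h$, and $\eta=h\sqrt\theta$. Fix $\phi\in C_0^\infty(]0,1[)$ equal to $1$ on $[\frac13,\frac23]$, and a probability density $\psi\in C_0^\infty(]\frac13,\frac23[)$. For $t\in\R$ and $\ell\ge8\eps$ we define
\[
a(s)=\phi\Big(\frac{s-t}\eps\Big)-\phi\Big(\frac{s-t-\ell}\eps\Big),\qquad b(s)=\psi\Big(\frac{s-t-\eps}\eps\Big)-\psi\Big(\frac{s-t-\eps+\ell}\eps\Big).
\]
The second terms are there because the spectral density of $X$ may have zeros. The \emph{zone} $]t-\eps,t+3\eps[\,+\{-\ell,0,\ell\}$ contains all the points within distance $\eps$ of the supports of $a$ and $b$.

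\begin{prop}\label{bumps}
There is $c_0>0$ such that, for every small $h$, one can find $n\ge c/\eps$ pairs $(t_k,\ell_k)$ with the following properties. The $t_k$ lie in $[T/3,2T/3]$. The zones are pairwise disjoint and contain neither $0$ nor $T$. The corresponding functions $a_k,b_k$ satisfy
\[
\Big\|c_0\eta\sum_k(z_k'a_k+z_k''b_k)\Big\|_{CM}^2\le\sum_k|z_k|^2\qquad\text{for all }z_k=(z_k',z_k'')\in\R^2 .
\]
\end{prop}

The proof uses a version of the upper barrier argument of \cite{BSS}.

\begin{lem}\label{bss}
Let $B$ be a random non-negative operator of finite rank on a separable Hilbert space, with $E\tr B\le1$ and $EB\le I/N$. Let $n\le N$. We choose $n$ outcomes one after the other. Suppose that at each step the admissible outcomes, which may depend on the earlier choices, have probability at least $\frac34$. Then there are admissible choices with $\|B_1+\dots+B_n\|\le24$.
\end{lem}
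\pf: For $A\ge0$ of finite rank and $u>\|A\|$, let $\Psi(u,A)=\tr[(u-A)^{-1}-u^{-1}]$. This is convex and non-increasing in $u$. Put $u_k=16+8k/N$. We construct $A_k=B_1+\dots+B_k$ with $\|A_k\|<u_k$ and $\Psi(u_k,A_k)\le k/32$.

Given $A_k$, let $u=u_{k+1}$, $M=(u-A_k)^{-1}$ and $m=\tr[M^2-u^{-2}]$. Convexity gives $\Psi(u,A_k)\le\Psi(u_k,A_k)-8m/N$. The hypotheses give
\[
E\tr(MB)\le\frac1u+\frac{\Psi(u,A_k)}N\le\frac3{32},\qquad E\tr(M^2B)\le\frac1{u^2}+\frac mN .
\]
By Markov's inequality, some admissible $B$ exceeds neither bound by a factor larger than $4$. For this $B$ we have $M^{1/2}BM^{1/2}\le\frac12$. Hence $\|A_k+B\|<u$ and $(u-A_k-B)^{-1}\le M+2MBM$. Taking traces,
\[
\Psi(u,A_k+B)\le\Psi(u,A_k)+\frac8{u^2}+\frac{8m}N\le\frac{k+1}{32}.\qed
\]

\pf\ (of Proposition \ref{bumps}): On $[0,T]$ we can write $Q(t)=\int|e^{i\lambda t}-1|^2S(\lambda)d\lambda$. Under (S2), $S=c|\lambda|^{-1-2H}$. Under (S1),
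\[
S(\lambda)=\frac1{2\pi\lambda^2}\int|e^{i\lambda\ell}-1|^2\nu(d\ell),
\]
where $\nu$ is the measure on $]0,T]$ with $\nu([t,T])=Q'(t)/2$. Indeed, by Plancherel's theorem the integral then equals $2\int\min(t,\ell)\nu(d\ell)=Q(t)$. Put $\|p\|_*^2=\int|\hat p|^2/S$. If $p\in C_0^\infty(\R)$ and $p(0)=0$, Fourier inversion and Cauchy--Schwarz give $\|p\|_{CM}\le\|p\|_*$. Consider the grid $\{T/3+4i\eps:0\le i<N\}$, where $N=\lfloor T/(12\eps)\rfloor$.

Under (S2), take all the points of the grid and $\ell_k=2T$. The second terms of $a_k$ and $b_k$ vanish on $[0,T]$ and can be dropped. The claim follows from $\|p\|_*^2\lesssim\eps^{-1-2H}\int(p^2+\eps^4p''^2)$ and $\eta^2=\eps^{2H}$.

Under (S1), let $\bar\nu=\nu([8\eps,T])$, so that $\eps\bar\nu\ge c\eta^2$ by Lemma \ref{scale}. Choose $t$ uniformly on the grid. Independently, choose $\ell$ with law $\nu/\bar\nu$ on $[8\eps,T]$. Then
\begin{equation}\label{echo}
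E|e^{i\lambda\ell}-1|^2\le2\pi\lambda^2S(\lambda)/\bar\nu .
\end{equation}
Let $\phi_t=\phi((\cdot-t)/\eps)$. By \eqref{echo}, $E\|a\|_*^2\lesssim\|\phi_t'\|_2^2/\bar\nu\lesssim\eta^{-2}$.

Next, let $\|p\|_*<\infty$. Then $\langle a,p\rangle_*$ is the $L^2$ product of $\lambda\hat\phi_t$ with $(1-e^{i\lambda\ell})\hat p/(\lambda S)$. The functions $\lambda\hat\phi_t$, for $t$ in the grid, are orthogonal and have squared norm $C/\eps$. Bessel's inequality and \eqref{echo} give $E\langle a,p\rangle_*^2\lesssim\|p\|_*^2/(N\eta^2)$. The same two bounds hold for $b$. So, for a small constant $c_1$, the operator $B=c_1\eta^2(a\otimes a+b\otimes b)$ satisfies the moment conditions of Lemma \ref{bss}.

Call $(t,\ell)$ admissible if its zone avoids $0$, $T$ and the $k$ zones already chosen. For each $\ell$ this excludes at most $18k+6$ values of $t$. Hence Lemma \ref{bss} applies with $n=\lfloor N/100\rfloor$, and we can take $c_0^2=c_1/24$. \qed

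\subsection{The necessary condition}

\pf\ (of Theorem \ref{T2}, c) $\Rightarrow$ a)): All limits are taken as $h\to0$. We may suppose that $f$ is not quadratic.

\step{Step 1: resampling.} Let $\zeta_k,\tilde\zeta_k$ be independent standard Gaussian vectors in $\R^2$, and let $P=c_0\eta\sum_k(\zeta_k'a_k+\zeta_k''b_k)$. By Proposition \ref{bumps}, the covariance of $X$ minus that of $P$ is non-negative definite. So we can write $X=X'+P$, with $X'$ independent of the $\zeta_k$ and $\tilde\zeta_k$. Let $\tilde X$ be obtained by replacing each $\zeta_k$ with $\tilde\zeta_k$. It has the law of $X$, and $\|X_t-\tilde X_t\|_2\lesssim h$.

By Lemma \ref{const}, the function $\vartheta(t)=E[X_tN_{T/3}]/EN_{T/3}^2$ equals $1$ on $[T/3,T]$, and it has finite Cameron--Martin norm. Fix $x\in\R$. By c) and the equivalence of laws, $I_\eps(g,T)$ computed along $X+x\vartheta$ converges in probability to some $Z(X)$. Approximating $Z$ in probability by continuous functions of finitely many coordinates, we see that $Z(X)-Z(\tilde X)\to0$. So the difference between the values of $I_\eps(g,T)$ along $X+x\vartheta$ and along $\tilde X+x\vartheta$ tends to zero in probability.

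Since the zones are disjoint, this difference equals $\sum_kD_k$, where $D_k=F_k(\zeta_k)-F_k(\tilde\zeta_k)$ and $F_k$ now denotes the contribution of the $k$-th zone. The function $F_k$ depends only on $X'$. Given $X'$, the $D_k$ are independent and symmetric. The Paley--Zygmund inequality for random signs shows that $\sum D_k^2\to0$ in probability. Since
\[
E\big[e^{-\sum D_k^2\wedge1}\,\big|\,X'\big]\le\exp\Big(-\frac12\sum_kE[D_k^2\wedge1|X']\Big),
\]
we deduce that $\sum_kE[D_k^2\wedge1|X']\to0$ in probability.

Let $\square F_k$ be the first difference of $F_k$ in $z''$ followed by the second difference in $z'$, both of step $1/c_0$. Then $\square F_k(\zeta_k)$ is a fixed linear combination of six terms $F_k(\zeta_k+z)-F_k(\tilde\zeta_k)$. On $\{|\zeta_k|\le L\}$, the density of each $\zeta_k+z$ is at most $C_L$ times the standard one. Therefore
\[
E\big[(\square F_k(\zeta_k)^2\wedge1)1_{\{|\zeta_k|\le L\}}\big|X'\big]\le C_L'\,E[D_k^2\wedge1|X'] .
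\]

We compute $\square F_k$. At the times $s$ with $a_k(s)=0$, the integrand of $I_\eps$ is affine in $z'$ and contributes nothing. If $a_k(s)\ne0$, then $b_k(s)=0$ and $b_k(s+\eps)-b_k(s-\eps)=\psi((s-t_k)/\eps)$. Also $\phi=1$ on the support of $\psi$. Hence $\square F_k(\zeta_k)=\frac12\theta^{3/2}G_k(y_k)$, where $y_k=x+X_{t_k}$ and
\[
G_k(y)=\frac h\theta\int_0^1\Delta_\eta^2g\big(y+X_{t_k+\eps s}-X_{t_k}\big)\psi(s)\,ds .
\]
By the conditional Markov inequality, for all $x$ and $L$,
\begin{equation}\label{sq}
\sum_k\big(\theta^3G_k(y_k)^2\wedge1\big)1_{\{|\zeta_k|\le L\}}\longrightarrow0\quad\text{in probability}.
\end{equation}

Fix $r_0$ so large that \eqref{sat} holds for $[-r_0,r_0]$. We replace $g$ by $g1_{[-r_0-3,r_0+3]}$, and $f$ by a primitive of it. This does not change $\Delta_h^3f$ on $[-r_0,r_0]$ for small $h$. By the uniform continuity of the paths, \eqref{sq} remains true if the sum is restricted to $|y_k|\le r_0+2$.

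\step{Step 2: from probability to mean.} For a probability measure $\Pi$, write $u\circledast\Pi=\int u(\cdot+z)\Pi(dz)$, and let $\hat\Pi$ be its characteristic function. Let $U_1,U_2,U_3$ be uniform on $[0,1]$ and let $\Sigma$ have density $\psi$, all independent of each other and of $X$. Let $\Pi$ be the conditional law of $\eta U_1+\eta U_2+X_{\eps\Sigma}$ given $X$. Each $G_k$ has the law of $h^3f'''\circledast\Pi$, where $f'''$ is a distribution. Put
\[
\pi_h=E\Pi,\qquad m_h(y)=EG_k(y)=h^3f'''\circledast\pi_h(y),\qquad d_h(y)=\|G_k(y)\|_{L^2(\Omega)} .
\]
By \eqref{Qsc}, $\pi_h$ is a mixture of Gaussian laws with variances in $[ch^2,h^2]$. Since $g\in L^1$, it follows that
\begin{equation}\label{apriori}
\|m_h\|_\infty\lesssim1,\qquad\|m_h\|_1\lesssim h,\qquad\|m_h\|_2^2\lesssim h .
\end{equation}
We claim that for each $\kappa>0$, uniformly in $r\le r_0+2$,
\begin{equation}\label{absorb}
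\|m_h\|_{L^2(-r,r)}\le o\big(\sqrt{\tau(h)}\big)+\kappa\|d_h\|_{L^2(-r,r)} .
\end{equation}
Let $\rho(y)=\theta^3m_h(y)^2$ if $|y|\le r_0+2$ and $|m_h(y)|\ge\kappa d_h(y)$, and $\rho(y)=0$ otherwise. Let $\Lambda=n\int\rho$. Since $n\theta^3\ge c/\tau(h)$, it is enough to show that $\Lambda\to0$. Choose $L$ with $P(|\zeta_k|>L)\le\kappa^2/8$, and set
\[
Y(x)=\sum_k\rho(y_k)\,1_{\{|G_k(y_k)|\ge|m_h(y_k)|/2,\ |\zeta_k|\le L\}} .
\]
As $\rho$ is bounded, \eqref{sq} shows that $Y(x)\to0$ in probability for each $x$. Where $\rho(y)>0$, the Paley--Zygmund inequality gives $P(|G_k(y)|\ge|m_h(y)|/2)\ge\kappa^2/4$. By the translation invariance of Lebesgue measure,
\begin{align*}
\int EY(x)\,dx&\ge\kappa^2\Lambda/8,\\
\int EY(x)^2dx&\le n\int\rho^2+\Big(\int\rho\Big)^2\sum_{k\ne l}\frac1{\sigma(|t_k-t_l|)}\lesssim\Lambda+\Lambda^2 .
\end{align*}
In the last step we used \eqref{low} and the fact that the $t_k$ are $4\eps$-separated.

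Suppose that $\Lambda$ stays bounded below along a sequence. Then $Y/\Lambda$ is bounded in $L^2(dx\otimes P)$. It vanishes outside $\{|x|\le r_0+2+\sup|X|\}$, a set of finite measure, and the law of $\sup|X|$ does not depend on $h$. Vitali's theorem gives $\int E[Y(x)/\Lambda]\,dx\to0$, a contradiction. This proves \eqref{absorb}.

\step{Step 3: a smoothing estimate.} Put
\[
\Theta(h,r)=\sup_{h'\le h}h'^{-1/2}\|m_{h'}\|_{L^2(-r,r)} ,
\]
which is bounded by \eqref{apriori}. We claim that, for $r\le r_0+2$,
\begin{equation}\label{smooth}
\|d_h\|_{L^2(-r,r)}+\|\Delta_h^3f\|_{L^2(-r,r)}\lesssim\sqrt h\,\Theta(h,r+\sqrt h)+h^4 .
\end{equation}
Both terms on the left are the norm of $h^3f'''\circledast\Pi$ in $L^2(\Omega\times\,]-r,r[)$. For the first, $\Pi$ is as in Step 2. For the second, $\Pi$ is the law of $h(U_1+U_2+U_3)$. In both cases
\begin{equation}\label{Pi}
E|\hat\Pi(\xi)|^2\lesssim(1+h|\xi|)^{-4-1/\beta},\qquad E\int|z|^p\,\Pi(dz)\le C_ph^p\quad(p\ge1).
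\end{equation}
Indeed, in the first case, for $\lambda=h|\xi|\ge1$, \eqref{Qsc} gives
\[
E|\hat\Pi(\xi)|^2\lesssim\min(1,\theta^{-2}\lambda^{-4})\int_0^1e^{-\xi^2Q(\eps s)/2}ds\lesssim\min(1,\theta^{-2}\lambda^{-4})\big(e^{-c\lambda^2}+\theta^2\lambda^{-1/\beta}\big).
\]
The other bounds in \eqref{Pi} are immediate.

Let $h_j=2^{-j}h$. Take $\chi_0\in C_0^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$, and put $\chi_j(z)=\chi_0(z)-\chi_0(2z)$ for $j\ge1$. Then $\sum_j\chi_j(h_j\xi)=1$. Hence, as tempered distributions,
\[
h^3f'''=\sum_{j\ge0}8^j\,k_j*m_{h_j},\qquad\hat k_j(\xi)=\frac{\chi_j(h_j\xi)}{\hat\pi_{h_j}(\xi)} .
\]
We have
\[
\hat\pi_h(z/h)=\Big(\frac{e^{i\sqrt\theta z}-1}{i\sqrt\theta z}\Big)^2\int_0^1e^{-z^2Q(\eps s)/(2h^2)}\psi(s)\,ds .
\]
On $[-2,2]$ this function is bounded away from zero and has bounded derivatives of all orders, uniformly in $h$. So the functions $h_jk_j(h_j\,\cdot)$ form a bounded set of the Schwartz space. By Plancherel's theorem and \eqref{Pi},
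\begin{equation}\label{block}
E\|8^j(k_j*u)\circledast\Pi\|_2^2\lesssim2^{j(2-1/\beta)}\|u\|_2^2,\qquad u\in L^2(\R).
\end{equation}
Write $m_{h_j}=u_j+v_j$, where $u_j$ is the restriction of $m_{h_j}$ to $[-r-\sqrt h,r+\sqrt h]$. Put $\alpha=\frac12(\frac1\beta-1)>0$. By \eqref{block}, the term with $u_j$ has norm $\lesssim2^{-j\alpha}\sqrt h\,\Theta(h,r+\sqrt h)$, which is summable in $j$.

By \eqref{block} and \eqref{apriori}, the term with $v_j$ has norm $\lesssim2^{-j\alpha}$. On the other hand, $k_j*v_j$ is uniformly bounded, and for every $p$ it is $O(h^p)$ within distance $\sqrt h/2$ of $[-r,r]$. By \eqref{Pi}, $E\Pi(|z|>\sqrt h/2)=O(h^{2p})$. So the term with $v_j$ also has norm $\lesssim8^jh^p$ on $\Omega\times\,]-r,r[$. For $p$ large, $\sum_j\min(2^{-j\alpha},8^jh^p)\lesssim h^4$. This proves \eqref{smooth}.

\step{Step 4: conclusion.} The constant in \eqref{smooth} does not depend on $\kappa$. We take $\kappa$ small and insert \eqref{smooth} into \eqref{absorb} at every scale $h'\le h$. Since $\tau(h)/h$ is non-decreasing, we get, uniformly in $r\le r_0+2$,
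\[
\Theta(h,r)\le o\big(\sqrt{\tau(h)/h}\big)+Ch^{7/2}+\tfrac12\Theta(h,r+\sqrt h).
\]
We iterate this $\lfloor h^{-1/2}\rfloor$ times, starting from $r=r_0+1$. As $\Theta$ is bounded,
\[
\Theta(h,r_0+1)\le o\big(\sqrt{\tau(h)/h}\big)+O(h^{7/2}).
\]
By \eqref{smooth}, $\|\Delta_h^3f\|_{L^2(-r_0,r_0)}\le o(\sqrt{\tau(h)})+O(h^4)$. By \eqref{sat}, the last term can be absorbed in the left-hand side. Finally $\tau(\sigma(t))\le t$ for all $t$, and $r_0$ is arbitrarily large, so a) holds. Since b) $\Rightarrow$ c) is obvious, Theorem \ref{T2} is proved. \qed

\section{Link between symmetric and Skorohod integral}\label{s8}

We suppose (D) and (BV). We use the extended divergence of \cite{CN} and of Section 10.3 of \cite{KR}, with exponentials instead of Hermite polynomials as test variables. Call $N$ a \emph{test variable} if it lies in the first chaos of $X$ and $p_N(t)=E[X_tN]$ has bounded variation. By (D), every linear combination of values of $X$ is a test variable. So the variables $\mathcal E(N)=e^{N-EN^2/2}$ are total among the square integrable functionals of $X$.

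\begin{df}
Let $u$ be a process which is continuous in $L^2$. Its \textbf{extended Skorohod integral} $\int_0^tu\,\delta^*X$ is the square integrable functional $Z$ of $X$, if there is one, such that
\[
E[Z\,\mathcal E(N)]=\int_0^tE[u_s\,\mathcal E(N)]\,dp_N(s)\quad\text{for every test variable }N .
\]
\end{df}

\begin{cor}\label{CS}
The identity
\begin{equation}\label{conv}
\int_0^tg(X)\,d^\circ X=\int_0^tg(X)\,\delta^*X+\frac12\int_0^tg'(X_s)\,d\gamma(s),\qquad t\in[0,T],
\end{equation}
holds for all $g\in C^2$ with $g'$ of polynomial growth if and only if $\cV_6(\eps)\to0$. Under (S1), it holds for a given $g\in C^1$ with $g'$ of polynomial growth if and only if a primitive of $g$ satisfies condition a) of Theorem \ref{T2}.
\end{cor}
\pf: Let $f'=g$. We first recall the It\^o formula of Skorohod type, which is Proposition 11.7 of \cite{KR} for smooth $f$. By the Cameron--Martin formula, $E[f(X_s)\mathcal E(N)]=P_{\gamma(s)}f(p_N(s))$, and likewise for $g$ and $g'$. The function $(r,x)\mapsto P_rf(x)$ is of class $C^1$ on $\R_+\times\R$, with partial derivatives $\frac12P_rg'$ and $P_rg$. The chain rule for continuous functions of bounded variation gives
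\[
\int_0^tg(X)\,\delta^*X=f(X_t)-f(0)-\frac12\int_0^tg'(X_s)\,d\gamma(s).
\]
Hence \eqref{conv} is equivalent to \eqref{ito}, and Theorems \ref{T1} and \ref{T2} conclude. \qed

\end{document}
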